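\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linkcolor=red,colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title[A short proof of decorrelation for translated measures]{A short proof of decorrelation for translated measures under diagonal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Diophantine behaviour of a real matrix $B$ can be read off from the translates $a(t)\Lambda_B$ of an associated lattice by a cone of diagonal matrices. Bj\"orklund, Fregoli and Gorodnik showed that for random $B$ any $r$ such translates are independent, up to an error which is exponentially small in the least distance between the parameters. We give a short proof of their theorem, using Cauchy--Schwarz and the decay of matrix coefficients for $\SL_2(\bR)$. The proof needs only one derivative of the test functions, and it yields an explicit exponent which does not depend on $r$.
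\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $m,n\ge 1$ and put $d:=m+n$. Many questions about rational approximation to a real $(m\times n)$-matrix $B$ can be restated in terms of the lattice
$$
\Lambda_B:=\{(v+Bw,w):\ v\in\bZ^m,\ w\in\bZ^n\}
$$
and its translates in the space $X$ of unimodular lattices in $\bR^d$. The relevant translations are
$$
a(t):=\operatorname{diag}\big(e^{t^{(1)}},\ldots,e^{t^{(m)}},e^{-t^{(m+1)}},\ldots,e^{-t^{(d)}}\big),
$$
with $t$ in the closed cone
$$
A^+:=\big\{t\in[0,\infty)^d:\ t^{(1)}+\cdots+t^{(m)}=t^{(m+1)}+\cdots+t^{(d)}\big\}.
$$
Approximate independence of these translates, for random $B$, underlies the dynamical proof of Khinchin's theorem in \cite{KM0} and the central limit theorems in \cite{BG1,BFG2}. The multiplicative problem of \cite{BFG2} requires it on the whole cone, walls included.

The lattices $\Lambda_B$ form an $mn$-dimensional torus $Y\subset X$. Let $\nu$ be its Lebesgue probability measure, and let $\mu$ be the invariant probability measure on $X$. We write $\|\cdot\|$ for the maximum norm on $\bR^d$ and set
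$$
\lfloor t\rfloor:=\min_k t^{(k)},\qquad \Delta(t_1,\ldots,t_r):=\min_{s\ne s'}\|t_s-t_{s'}\|.
$$

Far from the walls, $a(t)_*\nu$ is close to $\mu$. Kleinbock and Margulis proved this with an exponential rate, first for the flow whose unstable leaf is $Y$ \cite{KM1}, and then for general $t$, with error $O_\varphi(e^{-\delta\lfloor t\rfloor})$ against a test function $\varphi$ \cite{KM2}. Shi \cite{Shi} treated products of several functions when the successive differences of the parameters also lie deep in the cone. That restriction was removed in \cite{BG2}, whose result contains the following.

\begin{theorem}[Bj\"orklund, Gorodnik]
For each $r\ge2$ there is $\gamma_r>0$ such that, for $\varphi_1,\ldots,\varphi_r\in C_c^\infty(X)$ and $t_1,\ldots,t_r\in A^+$,
$$
\int_Y\prod_{s=1}^r\varphi_s\circ a(t_s)\,d\nu=\prod_{s=1}^r\int_X\varphi_s\,d\mu
+O_{\varphi_1,\ldots,\varphi_r}\Big(e^{-\gamma_r\min(\lfloor t_1\rfloor,\ldots,\lfloor t_r\rfloor,\Delta(t_1,\ldots,t_r))}\Big).
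$$
\end{theorem}

Along the walls, $a(t)_*\nu$ has limits other than $\mu$. Independence nevertheless persists there, by \cite[Theorem~1.4]{BFG}.

\begin{theorem}[Bj\"orklund, Fregoli, Gorodnik]\label{th:bfg}
For each $r\ge2$ there are $\ell\ge1$ and $\eta_r>0$ such that, for $\varphi_1,\ldots,\varphi_r\in C_c^\infty(X)$ and $t_1,\ldots,t_r\in A^+$,
$$
\int_Y\prod_{s=1}^r\varphi_s\circ a(t_s)\,d\nu=\prod_{s=1}^r\int_Y\varphi_s\circ a(t_s)\,d\nu
+O_r\Big(e^{-\eta_r\Delta(t_1,\ldots,t_r)}\prod_{s=1}^r\|\varphi_s\|_{C^\ell}\Big).
$$
\end{theorem}

The only earlier proof that we know is the one in \cite{BFG}. It first determines the joint limits in $X^r$ along all faces of the cone. This takes equidistribution on a family of intermediate homogeneous spaces, based on non-divergence estimates, as well as Fourier analysis and Siegel's formula for the unipotent directions that do not mix. A recursive subdivision of $(A^+)^r$ then handles general parameters.

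We give a proof which needs neither joint limits, non-divergence, non-mixing directions, nor a subdivision of the parameters. It also gives more. Let $C^1_b(X)$ be the space of $C^1$-functions on $X$ for which the norm \eqref{eq:norm} below is finite. Our main result is:

\begin{theorem}\label{th:main}
There is a constant $C=C(m,n)$ such that, for all $r\ge2$, $\varphi_1,\ldots,\varphi_r\in C^1_b(X)$ and $t_1,\ldots,t_r\in A^+$,
$$
\left|\int_Y\prod_{s=1}^r\varphi_s\circ a(t_s)\,d\nu-\prod_{s=1}^r\int_Y\varphi_s\circ a(t_s)\,d\nu\right|
\le Cr^2e^{-\eta\,\Delta(t_1,\ldots,t_r)}\prod_{s=1}^r\|\varphi_s\|_{C^1},
$$
where $\eta:=10^{-mn}/\big(2d^3(d^2+1)\big)$.
\end{theorem}

Thus Theorem~\ref{th:bfg} holds with $\ell=1$ and with a single exponent for all $r$. For comparison, Wang \cite{W} recently studied multiple mixing with respect to the invariant measure, and obtained an exponent independent of $r$ for actions of rank one and an exponent of order $1/r$ in higher rank.

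The proof rests on two observations. The first is that the factors can be split off one at a time. Suppose that $t_1$ has the largest sum of coordinates. Then every other factor varies much more slowly than $\varphi_1\circ a(t_1)$ in the direction of some entry $B_{ij}$ for which $t_1^{(i)}$ and $t_1^{(j)}$ are both large. Each application of Cauchy--Schwarz removes all the factors attached to one entry. After at most $mn$ applications, only correlations for the single measure $a(t_1)_*\nu$ remain.

The second observation is that $a(t)_*\nu$ hardly changes when we subtract $1$ from the largest of the first $m$ coordinates of $t$ and from the largest of the last $n$. Repeating this brings any two prescribed large coordinates to the top. There $a(t)_*\nu$ is close to a measure which is invariant and mixing under the corresponding copy of $\SL_2(\bR)$.

\begin{example}
Take $m=2$, $n=1$, and
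$$
t_1=(\sigma,\tau,\sigma+\tau),\qquad t_2=t_1+(\lambda,-2\lambda,-\lambda),
$$
where $0<2\lambda\le\tau$ and $\sigma$ is much larger than $\tau$. The two translations expand the first entry of $B$ equally, while $a(t_1)$ expands the second entry $e^{3\lambda}$ times more than $a(t_2)$ does. So we need mixing for the $\SL_2(\bR)$ acting on the coordinates $2$ and $3$, although $t_1^{(2)}$ may be tiny compared with $t_1^{(1)}$. Subtracting $(1,0,1)$ repeatedly moves $t_1$ to within a bounded distance of $(\tau,\tau,2\tau)$, where the second coordinate is essentially on top. The errors form a geometric series whose sum is exponentially small in $\tau$, however large $\sigma$ is.
\end{example}

Several ingredients are borrowed. The spaces $X_p$ below are the smallest of the intermediate spaces of \cite{BFG}. Lemma~\ref{l:mixing} is a variant of a special case of \cite[Theorem~3.1]{BFG}, and we reprove it by the same reduction to $\SL_2(\bR)\ltimes\bR^2$. The idea of looking for a separating weight among the mixing directions is from \cite[\S5]{BFG}. Lemma~\ref{l:thick} is Margulis' thickening argument, as in \cite{KM1}. Averaging along a unipotent flow followed by Cauchy--Schwarz is the basic step of \cite{BEG,BG2}, and its iteration in several directions is modelled on the generalized von Neumann inequalities of Gowers \cite{Go} and Host \cite{Ho}. We have not seen the two observations above used for this problem. No result of \cite{BFG,BG2,KM2} is assumed: the external inputs are three classical facts about $\SL_2(\bR)$, stated in Section~\ref{sec:mixing}.

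\medskip

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:mixing} deals with a single translated measure, and Section~\ref{sec:decor} contains the Cauchy--Schwarz argument. The directions for that argument are found in Section~\ref{sec:weights}, and Theorem~\ref{th:main} is deduced in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

All implied constants depend only on $m$ and $n$. We identify $X$ with $G/\Gamma$, where $G:=\SL_d(\bR)$ and $\Gamma:=\SL_d(\bZ)$. Then $Y=U\Gamma$ for the abelian group
$$
U:=\begin{pmatrix}I_m&*\\0&I_n\end{pmatrix}.
$$
For a measure $\sigma$ we abbreviate $\int\varphi\,d\sigma$ to $\sigma(\varphi)$. The measure
$$
\nu_t:=a(t)_*\nu
$$
is $U$-invariant, because $\nu$ is and $a(t)$ normalizes $U$.

We call $\{1,\ldots,m\}$ and $\{m+1,\ldots,d\}$ the two \emph{blocks}. For $t\in A^+$, let $T(t)$ be the sum of the coordinates of $t$ over either block. A \emph{pair} will always mean $p=(i,j)$ with $1\le i\le m<j\le d$. With $E_{kl}$ denoting the elementary matrices, we put
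$$
E_p:=E_{ij},\qquad u_p(x):=\exp(xE_p),
$$
$$
\alpha_p(t):=t^{(i)}+t^{(j)},\qquad \lfloor t\rfloor_p:=\min\big(t^{(i)},t^{(j)}\big).
$$
We also use $a(t)$ and $\alpha_p(t)$ when $t$ is a difference of two elements of $A^+$. Note that $\Ad(a(t))E_p=e^{\alpha_p(t)}E_p$.

For $Z\in\Lie(G)$, let $D_Z\varphi(z):=\frac{d}{dx}\varphi(\exp(xZ)z)|_{x=0}$. Fix a basis $\mathcal B$ of $\Lie(G)$ containing all $E_{kl}$ with $k\ne l$, and set
\begin{equation}\label{eq:norm}
\|\varphi\|_{C^1}:=\|\varphi\|_{C^0}+\sum_{Z\in\mathcal B}\|D_Z\varphi\|_{C^0}.
\end{equation}
This norm is submultiplicative. For $g\in G$ we have
\begin{equation}\label{eq:chain}
D_Z(\varphi\circ g)=(D_{\Ad(g)Z}\varphi)\circ g,
\end{equation}
and in particular
\begin{equation}\label{eq:growth}
\big\|(\varphi\circ u_p(x))\,\bar\varphi\big\|_{C^1}\ll(1+|x|)^2\|\varphi\|_{C^1}^2.
\end{equation}

\medskip

Fix a pair $p=(i,j)$, and let $S_p\subset G$ be the copy of $\SL_2(\bR)$ acting on the coordinates $i$ and $j$. For $k\notin\{i,j\}$, let
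$$
V_k:=\begin{cases}\exp(\bR E_{ki}+\bR E_{kj})&\text{if }k\le m,\\ \exp(\bR E_{ik}+\bR E_{jk})&\text{if }k>m,\end{cases}
$$
so that $S_pV_k\simeq\SL_2(\bR)\ltimes\bR^2$. Let $N_p$ be the group generated by the $V_k$, and let $G_p:=S_p\ltimes N_p$. If the coordinates are reordered within the blocks so that $p=(m,m+1)$, then
$$
G_p=\begin{pmatrix}I_{m-1}&*&*\\0&\SL_2(\bR)&*\\0&0&I_{n-1}\end{pmatrix}\supset U.
$$
The orbit $X_p:=G_p\Gamma$ contains $Y$. It is a bundle over $\SL_2(\bR)/\SL_2(\bZ)$ whose fibres are compact $N_p$-orbits, and it carries a $G_p$-invariant probability measure $\mu_p$. We put
$$
\mu_{p,t}:=a(t)_*\mu_p .
$$
Let $g_t\in S_p$ be the diagonal element with entries $e^{\alpha_p(t)/2}$ and $e^{-\alpha_p(t)/2}$ in the positions $i$ and $j$, and write
\begin{equation}\label{eq:split}
a(t)=b_tg_t .
\end{equation}
The $i$-th and $j$-th diagonal entries of $b_t$ are equal. Hence $b_t$ commutes with $S_p$, and $\mu_{p,t}=(b_t)_*\mu_p$.

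\section{Mixing and equidistribution for a single translate}\label{sec:mixing}

A unitary representation of $\SL_2(\bR)$ is \emph{tempered} if it is weakly contained in the regular representation. This property passes to direct sums and subrepresentations. We use the following facts, in which $\|g\|$ is the Euclidean operator norm and $L^2_0$ denotes the functions of mean zero.

\begin{itemize}
\item[(A)] The representation $L_0^2(\SL_2(\bR)/\SL_2(\bZ))$ is tempered. Equivalently, the Laplacian of the modular surface has no spectrum in $(0,1/4)$; see \cite[Ch.~11]{Iw}.
\item[(B)] If a unitary representation of $\SL_2(\bR)\ltimes\bR^2$ has no non-zero $\bR^2$-invariant vectors, then its restriction to $\SL_2(\bR)$ is tempered \cite[Ch.~V, \S3.3]{HT}.
\item[(C)] If $\pi$ is tempered and $v,w$ are eigenvectors for $\SO(2)$, then $|\langle\pi(g)v,w\rangle|\le\Xi(g)\|v\|\|w\|$, where the Harish-Chandra function satisfies $\Xi(g)\ll\|g\|^{-1/2}$ \cite[Theorem~2]{CHH}.
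\end{itemize}

For a pair $p=(i,j)$ and a $C^1$-function $\varphi$ on $X_p$, let
$$
\cN_p(\varphi):=\sup_{X_p}|\varphi|+\sup_{X_p}|D_W\varphi|,\qquad W:=E_{ij}-E_{ji}.
$$
The point of using only this one derivative is that $\Ad(b_t)W=W$. So by \eqref{eq:chain},
\begin{equation}\label{eq:free}
\cN_p(\varphi\circ b_t)\ll\|\varphi\|_{C^1}\qquad\text{for $\varphi\in C^1_b(X)$, uniformly in $t$.}
\end{equation}

\begin{lemma}\label{l:mixing}
For $g\in S_p$ and $C^1$-functions $\varphi,\psi$ on $X_p$ with $\cN_p(\varphi),\cN_p(\psi)<\infty$,
$$
\mu_p\big((\varphi\circ g)\,\psi\big)=\mu_p(\varphi)\mu_p(\psi)+O\big(\|g\|^{-1/2}\cN_p(\varphi)\cN_p(\psi)\big).
$$
\end{lemma}

\begin{proof}
Let $\cH:=L^2_0(X_p)$. Its subspace $\cH_0$ of $N_p$-invariant vectors is isomorphic to $L_0^2(\SL_2(\bR)/\SL_2(\bZ))$, so it is tempered for $S_p$ by (A). For $k\notin\{i,j\}$, let $\cH_k$ be the orthogonal complement in $\cH$ of the $V_k$-invariant vectors. It is invariant under $S_pV_k$, and tempered for $S_p$ by (B).

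A vector orthogonal to all these $\cH_k$ is fixed by every $V_k$, and so lies in $\cH_0$. Hence the orthogonal projections define an injective bounded $S_p$-equivariant map $\cH\to\cH_0\oplus\bigoplus_k\cH_k$. The isometry in its polar decomposition is also equivariant, so $\cH$ is tempered.

Now expand $\varphi-\mu_p(\varphi)=\sum_{q\in\bZ}\varphi_q$, where $\varphi_q$ has weight $q$ for $\exp(\bR W)\simeq\SO(2)$. By Cauchy--Schwarz and Parseval,
$$
\sum_q\|\varphi_q\|_{L^2}\ll\Big(\sum_q(1+q^2)\|\varphi_q\|_{L^2}^2\Big)^{1/2}\ll\cN_p(\varphi).
$$
We expand $\bar\psi$ in the same way and apply (C) to each term.
\end{proof}

We say that $p=(i,j)$ is \emph{dominant} for $t\in A^+$ if each of $t^{(i)}$ and $t^{(j)}$ is within $1$ of the largest coordinate in its block. From now on,
$$
\delta:=\frac1{d(d^2+1)}.
$$

\begin{lemma}\label{l:thick}
If $p$ is dominant for $t\in A^+$, then for all $\varphi\in C^1_b(X)$,
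$$
\nu_t(\varphi)=\mu_{p,t}(\varphi)+O\big(e^{-\delta T(t)}\|\varphi\|_{C^1}\big).
$$
\end{lemma}

\begin{proof}
Assume that $\|\varphi\|_{C^1}\le1$. We have $\Lie(G_p)=\mathfrak q\oplus\Lie(U)$, where $\mathfrak q$ is spanned by
$$
E_{ji},\qquad E_{ii}-E_{jj},\qquad E_{ki}\ \ (k\le m,\ k\ne i),\qquad E_{jl}\ \ (l>m,\ l\ne j).
$$
These are eigenvectors of $\Ad(a(t))$, with respective eigenvalues
$$
e^{-\alpha_p(t)},\qquad 1,\qquad e^{t^{(k)}-t^{(i)}},\qquad e^{t^{(l)}-t^{(j)}}.
$$
By dominance these are at most $e$, so $\|\Ad(a(t))Z\|\ll\|Z\|$ for $Z\in\mathfrak q$.

Let $\Omega_\rho$ be the set of products $\exp(Z)\exp(Z')$ with $Z\in\mathfrak q$ and $Z'\in\Lie(U)$ of norm less than $\rho$. Since $Y$ is compact, we can fix $\rho_0>0$ so that $(Z,Z')$ are coordinates on $\Omega_{\rho_0}$ and $g\mapsto gy$ is injective on $\Omega_{\rho_0}$ for every $y\in Y$. Normalize the Haar measure $dg$ on $G_p$ so that these maps carry it to the restriction of $\mu_p$. For $0<\rho\le\rho_0$, choose a non-negative $\chi\in C_c^\infty(\Omega_\rho)$ of integral one such that $\chi$ and its first derivatives are $O(\rho^{-d^2})$. This is possible because $\dim G_p+1\le d^2$. We evaluate
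$$
J:=\int_{G_p}\int_Y\chi(g)\,\varphi(a(t)gy)\,d\nu(y)\,dg
$$
in two ways.

First fix $g=\exp(Z)\exp(Z')\in\Omega_\rho$. As $\nu$ is $U$-invariant,
$$
\int_Y\varphi(a(t)gy)\,d\nu(y)=\int_Y\varphi\big(\exp(\Ad(a(t))Z)\,a(t)y\big)\,d\nu(y)=\nu_t(\varphi)+O(\rho).
$$
Thus $J=\nu_t(\varphi)+O(\rho)$.

Next fix $y\in Y$. Define $\chi_y\in C_c^\infty(X_p)$ by $\chi_y(gy):=\chi(g)$ for $g\in\Omega_\rho$, and by zero elsewhere. Then $\mu_p(\chi_y)=1$ and $\cN_p(\chi_y)\ll\rho^{-d^2}$. By \eqref{eq:split}, Lemma~\ref{l:mixing} and \eqref{eq:free},
\begin{align*}
\int_{G_p}\chi(g)\,\varphi(a(t)gy)\,dg&=\mu_p\big((\varphi\circ b_t\circ g_t)\,\chi_y\big)\\
&=\mu_{p,t}(\varphi)+O\big(e^{-\alpha_p(t)/4}\rho^{-d^2}\big).
\end{align*}
Dominance gives $\alpha_p(t)\ge T(t)/m+T(t)/n-2\ge4T(t)/d-2$. Hence $J=\mu_{p,t}(\varphi)+O(e^{-T(t)/d}\rho^{-d^2})$. It remains to take $\rho:=\rho_0e^{-\delta T(t)}$.
\end{proof}

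We can dispense with dominance if we allow the parameter to change.

\begin{proposition}\label{p:descent}
For every $t\in A^+$ and every pair $p$ there is $t_*\in A^+$ such that, for all $\varphi\in C^1_b(X)$,
$$
\nu_t(\varphi)=\mu_{p,t_*}(\varphi)+O\big(e^{-\delta\lfloor t\rfloor_p}\|\varphi\|_{C^1}\big).
$$
\end{proposition}

\begin{proof}
Let $p=(i,j)$ and $R:=\lfloor t\rfloor_p$. We may assume that $\|\varphi\|_{C^1}\le1$, and that $R\ge d$, since otherwise any $t_*$ will do.

Given $v\in A^+$ with $T(v)\ge d$, choose a largest coordinate in each block, and let $p'$ be the pair of their indices. Both coordinates are at least $1$. Subtracting $1$ from each gives a vector $v'\in A^+$ with $T(v')=T(v)-1$, and we call this a \emph{step}. The pair $p'$ is dominant for both $v$ and $v'$. Moreover $a(v-v')\in S_{p'}$, so that $\mu_{p',v}=\mu_{p',v'}$. Applying Lemma~\ref{l:thick} to $v$ and to $v'$, we get
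\begin{equation}\label{eq:step}
|\nu_v(\varphi)-\nu_{v'}(\varphi)|\ll e^{-\delta T(v)}.
\end{equation}

Starting from $t$, we take steps for as long as $p$ is not dominant. We claim that $T\ge R$ throughout, so that the next step is always allowed. This is true at the start. Note that once a coordinate has been lowered, it stays within $1$ of the largest coordinate in its block, because that maximum never increases. When we take a step, $p$ is not dominant, so the $i$-th or the $j$-th coordinate lies more than $1$ below the maximum in its block. That coordinate has never been lowered, and it is not lowered now. It is therefore at least $R$ after the step, which proves the claim.

Each step decreases $T$ by $1$. So the process stops at some $t_*\in A^+$ for which $p$ is dominant and $T(t_*)\ge R$. Summing \eqref{eq:step} over the steps and applying Lemma~\ref{l:thick} to $t_*$, we obtain
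$$
|\nu_t(\varphi)-\mu_{p,t_*}(\varphi)|\ll\sum_{q\ge0}e^{-\delta(T(t_*)+q)}\ll e^{-\delta R}.\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:two}
Let $t\in A^+$, and suppose that $\|\varphi\|_{C^1}\le1$ and $\nu_t(\varphi)=0$. Then for every pair $p$ and every $x\in\bR$,
$$
\big|\nu_t\big((\varphi\circ u_p(x))\,\bar\varphi\big)\big|\ll(1+|x|)^{-1/2}+(1+|x|)^2e^{-\delta\lfloor t\rfloor_p}.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{p:descent} and \eqref{eq:growth}, we may replace $\nu_t$ on the left by $\mu_{p,t_*}=(b_{t_*})_*\mu_p$, at the cost of the second term on the right. Since $b_{t_*}$ commutes with $u_p(x)\in S_p$, Lemma~\ref{l:mixing} applied to $\varphi\circ b_{t_*}$ and its conjugate gives, in view of \eqref{eq:free},
$$
\mu_{p,t_*}\big((\varphi\circ u_p(x))\,\bar\varphi\big)=|\mu_{p,t_*}(\varphi)|^2+O\big((1+|x|)^{-1/2}\big).
$$
Finally, $|\mu_{p,t_*}(\varphi)|\ll e^{-\delta\lfloor t\rfloor_p}$ by Proposition~\ref{p:descent}.
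\end{proof}

\section{Decorrelation from slowly varying functions}\label{sec:decor}

In the next result, each function $\psi_p$ is assumed to vary slowly in one direction, and no bound is needed on its other derivatives. We put $\delta_k:=10^{-k}\delta$.

\begin{theorem}\label{th:cs}
Let $t\in A^+$, $R\ge0$ and $K\ge1$. Let $P$ be a set of $k$ pairs, and let $\psi_p\in C^1_b(X)$, $p\in P$. Suppose that
$$
\lfloor t\rfloor_p\ge R,\qquad\|\psi_p\|_{C^0}\le1,\qquad\|D_{E_p}\psi_p\|_{C^0}\le Ke^{-R}\qquad\text{for all }p\in P.
$$
Then for $\Psi:=\prod_{p\in P}\psi_p$ and all $\varphi\in C^1_b(X)$,
$$
\nu_t(\varphi\Psi)=\nu_t(\varphi)\,\nu_t(\Psi)+O\big(Ke^{-\delta_kR}\|\varphi\|_{C^1}\big).
$$
\end{theorem}

\begin{proof}
We use induction on $k$. Since $k\le mn$, the constants may be allowed to depend on $k$. For $k=0$ we have $\Psi=1$, and there is nothing to prove.

Let $k\ge1$. Subtracting $\nu_t(\varphi)$ from $\varphi$ at most doubles its norm, so we may assume that $\nu_t(\varphi)=0$ and $\|\varphi\|_{C^1}\le1$. Fix $p_0\in P$ and $L\ge1$, and write
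$$
u(x):=u_{p_0}(x),\qquad F:=\varphi\prod_{p\in P\setminus\{p_0\}}\psi_p,\qquad F_L:=\frac1L\int_0^LF\circ u(x)\,dx.
$$
The measure $\nu_t$ is $u(x)$-invariant, and $|\psi_{p_0}\circ u(x)-\psi_{p_0}|\le KLe^{-R}$ for $0\le x\le L$. Therefore
\begin{equation}\label{eq:average}
\nu_t(\varphi\Psi)=\frac1L\int_0^L\nu_t\big((F\psi_{p_0})\circ u(x)\big)\,dx=\nu_t(F_L\,\psi_{p_0})+O(KLe^{-R}).
\end{equation}
For a function $f$, let $\partial_xf:=(f\circ u(x))\,\bar f$. By Cauchy--Schwarz and invariance,
\begin{equation}\label{eq:cs}
\begin{split}
|\nu_t(F_L\,\psi_{p_0})|^2\le\nu_t(|F_L|^2)&=\frac1{L^2}\int_0^L\!\!\int_0^L\nu_t(\partial_{x_1-x_2}F)\,dx_1dx_2\\
&\le\frac1L\int_{-L}^L|\nu_t(\partial_xF)|\,dx.
\end{split}
\end{equation}

Now $\partial_xF=\partial_x\varphi\cdot\prod_{p\ne p_0}\partial_x\psi_p$. As $U$ is abelian, $D_{E_p}$ commutes with composition by $u(x)$. So the $k-1$ functions $\partial_x\psi_p$ satisfy the hypotheses of the theorem with $2K$ in place of $K$. For $|x|\le L$ we also have $\|\partial_x\varphi\|_{C^1}\ll L^2$ by \eqref{eq:growth}. The inductive hypothesis, followed by Corollary~\ref{cor:two}, gives
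\begin{align*}
|\nu_t(\partial_xF)|&\ll|\nu_t(\partial_x\varphi)|+KL^2e^{-\delta_{k-1}R}\\
&\ll(1+|x|)^{-1/2}+KL^2e^{-\delta_{k-1}R}.
\end{align*}
Substituting this in \eqref{eq:cs} and then in \eqref{eq:average}, we find that
$$
|\nu_t(\varphi\Psi)|\ll L^{-1/4}+K^{1/2}Le^{-\delta_{k-1}R/2}+KLe^{-R}.
$$
Since $\delta_{k-1}/2=5\delta_k\le1$, the choice $L:=e^{4\delta_kR}$ makes each term at most $Ke^{-\delta_kR}$.
\end{proof}

\section{Choosing the weights}\label{sec:weights}

\begin{proposition}\label{p:weights}
If $t,t'\in A^+$ and $T(t)\ge T(t')$, then there is a pair $p$ such that
$$
\min\big(\lfloor t\rfloor_p,\ \alpha_p(t-t')\big)\ge\frac{\|t-t'\|}{2d^2}.
$$
\end{proposition}

\begin{proof}
Put $v:=t-t'$ and $T:=T(t)$. We may assume that $v\ne0$. Note that $v^{(k)}\le t^{(k)}\le T$ for all $k$. The sum of the coordinates of $v$ over each block is non-negative, so the largest coordinate $M$ of $v$ satisfies $M\ge\|v\|/d>0$. The two blocks play symmetric roles, so we may assume that $M=v^{(i)}$ with $i\le m$. Then $M\le t^{(i)}\le T$. Since
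$$
\sum_{j>m}\Big(v^{(j)}+\frac{Mt^{(j)}}T\Big)\ge M,
$$
there is $j>m$ with
$$
v^{(j)}+\frac{Mt^{(j)}}T\ge\frac Md\ge\frac{\|v\|}{d^2}.
$$
The left-hand side is at most $v^{(j)}+M=\alpha_{(i,j)}(v)$, because $t^{(j)}\le T$. It is also at most $2t^{(j)}$, because $v^{(j)}\le t^{(j)}$ and $M\le T$. So $p=(i,j)$ has the required property.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We may assume that $\|\varphi_s\|_{C^1}\le1$ for all $s$ and, after relabelling, that $T(t_1)\ge\cdots\ge T(t_r)$. Put
$$
\Delta:=\Delta(t_1,\ldots,t_r),\qquad R:=\frac{\Delta}{2d^2},\qquad J_k:=\int_Y\prod_{s=k}^r\varphi_s\circ a(t_s)\,d\nu.
$$
For each $s\ge2$, Proposition~\ref{p:weights} provides a pair $p(s)$ with
$$
\lfloor t_1\rfloor_{p(s)}\ge R\qquad\text{and}\qquad\alpha_{p(s)}(t_1-t_s)\ge R.
$$
Let $P$ be the set of pairs that occur, and for $p\in P$ let
$$
\psi_p:=\prod_{s\ge2:\ p(s)=p}\varphi_s\circ a(t_s-t_1).
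$$
By \eqref{eq:chain}, the derivative along $E_p$ of each factor is bounded by $e^{-\alpha_p(t_1-t_s)}\le e^{-R}$. Hence $\|\psi_p\|_{C^0}\le1$ and $\|D_{E_p}\psi_p\|_{C^0}\le re^{-R}$.

With $\Psi:=\prod_{p\in P}\psi_p$ we have $J_1=\nu_{t_1}(\varphi_1\Psi)$ and $J_2=\nu_{t_1}(\Psi)$. We apply Theorem~\ref{th:cs} with $t=t_1$ and $K=r$. Since $\delta_{|P|}R\ge\delta_{mn}R=\eta\Delta$, this gives
$$
J_1=\nu_{t_1}(\varphi_1)\,J_2+O\big(re^{-\eta\Delta}\big).
$$
The same argument applies to $t_k,\ldots,t_r$, whose mutual distances are still at least $\Delta$. Thus
$$
J_k=\nu_{t_k}(\varphi_k)\,J_{k+1}+O\big(re^{-\eta\Delta}\big)\qquad\text{for }1\le k<r.
$$
As $|\nu_{t_k}(\varphi_k)|\le1$ and $J_r=\nu_{t_r}(\varphi_r)$, these $r-1$ estimates combine to
$$
J_1=\prod_{s=1}^r\nu_{t_s}(\varphi_s)+O\big(r^2e^{-\eta\Delta}\big).
$$
This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:bfg}.\qed

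\end{document}
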